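\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[textwidth=400pt,textheight=650pt,centering]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\mZ}{\mathcal{Z}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\scal}[2]{\langle #1,#2\rangle}

\title{\bfseries A Sharp Counterexample to the Thermal Area Law for R\'enyi Mutual Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the orders $\alpha$ for which the R\'enyi mutual information of quantum Gibbs states obeys an area law, answering a question of Scalet, Alhambra, Styliaris, and Cirac. For the sandwiched and measured versions, the area law holds for all finite-range interactions and all positive temperatures if and only if $\alpha<2$. The counterexample is a translation-invariant spin system on the square lattice with a unique KMS state and exponentially decaying correlations. It violates the area law at $\alpha=2$ and obeys a volume law for $2<\alpha\leq\infty$. For the Petz version, the threshold lies at $3/2$.
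\end{abstract}

\section{Introduction}

In thermal equilibrium, the mutual information between complementary parts $A$ and $B$ of a quantum spin system obeys an area law \cite{WVHC}. The Gibbs state $\rho$ at inverse temperature $\beta$ satisfies
\[
  D(\rho\Vert\rho_A\otimes\rho_B)\leq2\beta\norm{H_\partial},
\]
where $D$ is the relative entropy and $H_\partial$ collects the interaction terms that cross the cut. One may ask whether a bound of boundary order survives when $D$ is replaced by a R\'enyi divergence of order $\alpha>1$. For the sandwiched and measured divergences, we prove that it does when $\alpha<2$, and we construct one finite-range model in which it fails for every $\alpha\geq2$.

Recall that the sandwiched, Petz, and geometric divergences are
\[
  \begin{aligned}
  \widetilde D_\alpha(\rho\Vert\sigma)
    &=\tfrac1{\alpha-1}\log\tr\bigl[
      (\sigma^{\frac{1-\alpha}{2\alpha}}\rho\,
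       \sigma^{\frac{1-\alpha}{2\alpha}})^\alpha\bigr],\\
  \overline D_\alpha(\rho\Vert\sigma)
    &=\tfrac1{\alpha-1}\log\tr\bigl[\rho^\alpha\sigma^{1-\alpha}\bigr],\\
  \widehat D_\alpha(\rho\Vert\sigma)
    &=\tfrac1{\alpha-1}\log\tr\bigl[
      \sigma(\sigma^{-1/2}\rho\,\sigma^{-1/2})^\alpha\bigr],
  \end{aligned}
\]
with inverses taken on the support. The measured divergence $D^{\mathrm M}_\alpha$ is the supremum, over all measurements, of the classical R\'enyi divergence of the outcome distributions. Setting $\sigma=\rho_A\otimes\rho_B$ gives the R\'enyi mutual informations $\widetilde I_\alpha$, $\overline I_\alpha$, $\widehat I_\alpha$, and $I^{\mathrm M}_\alpha$. As $\alpha\to\infty$, the sandwiched version increases to
\[
  \widetilde I_\infty=\log\inf\{\lambda:\rho\leq\lambda\,\rho_A\otimes\rho_B\}.
\]
We also consider the optimized version $I^{\mathrm{opt}}_\alpha=\inf_{\sigma_B}\widetilde D_\alpha(\rho\Vert\rho_A\otimes\sigma_B)$, with the infimum taken over states. We use freely that $\widetilde D_\alpha$ for $\alpha>1$ and $\overline D_\alpha$ for $1<\alpha\leq2$ do not increase under quantum channels \cite[Chapter~4]{Tom}. In particular, $I^{\mathrm M}_\alpha\leq\widetilde I_\alpha$.

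Scalet, Alhambra, Styliaris, and Cirac \cite{SASC} proposed $\widetilde I_\infty$ and $I^{\mathrm M}_\alpha$, and especially $I^{\mathrm M}_2$, as correlation measures that can be computed variationally. They proved an area law for $\widetilde I_\infty$, and hence for all orders, in one dimension, at high temperature, and for commuting interactions. They observed that Bouch's example of singular imaginary-time evolution \cite{Bouch} prevents their method from going further. In their conclusion they ask whether the area law holds in full generality, and they raise the possibility of a volume law at thermal critical points. The table gives our answer. Its last column refers to the two halves of a square with side length of order $L$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\hline
Quantity & Area law always holds & Lower bound in our model\\
\hline
$\widetilde I_\alpha$, $I^{\mathrm M}_\alpha$ & $\alpha<2$
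  & $L^{3/2}/\sqrt{\log L}$ for $\alpha=2$,\quad $cL^2$ for $\alpha>2$\\
$I^{\mathrm{opt}}_\alpha$ & $\alpha<\infty$ & $L^{3/2}/\sqrt{\log L}$ for $\alpha=\infty$\\
$\overline I_\alpha$ & $\alpha<3/2$ & $cL^2$ for $3/2<\alpha\leq2$\\
$\widehat I_\alpha$ & for no $\alpha\in(1,2]$ & $cL^2$ for $1<\alpha\leq2$\\
\hline
\end{tabular}
\end{center}
The first two rows use a single Hamiltonian at all sufficiently low temperatures. In the last two rows, an on-site field is chosen according to $\alpha$ and $\beta$. We do not decide whether $\overline I_{3/2}$ obeys an area law. Criticality plays no role in the example, since its KMS state is unique and clusters exponentially.

The lower bounds rest on the mechanism by which Wesle \cite{Wesle} disproved the weak Gibbs and regularity conjectures; see also Pettinari's independent counterexample to the former \cite{Pettinari}. Both works use the multiscale branching of \cite{Bouch}. In Wesle's model, a configuration with energy of order $h$ per site can lower its energy in imaginary time through a cascade. When the cascade is organized along dyadic squares, it costs only $O(\log h)$ per site. For large $h$, the configuration is therefore exponentially more likely than its Boltzmann weight suggests.

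That cascade is started by a boundary configuration, whose cost is of boundary order. To correlate two regions strongly, we make the cascade in each region depend on the whole of the other. Our model has three ingredients. First, conserved labels describe a square with a spanning tree. Second, each site carries a clock, and the clocks advance in waves that run back and forth along the tree, as in the feedback and synchronization protocols of distributed computing \cite{Segall,Awerbuch}. Only the last clock value has low energy, and one defect anywhere on the tree stops the waves before they reach it. Third, each row carries letters that can move but cannot pass each other, as in the $t$--$J_z$ chain \cite{Rakovszky}. They make the cascade depend on the equality of two words, stored on opposite sides of the cut.

The argument runs as follows. Let $\mE^A_w$ be the event that the left half of the square is correctly labeled, has early clock values, and stores the message $w$. Define $\mE^B_w$ similarly for the right half. If the two halves fit together, the cascade is available and these events cost $O(\beta+\log h)$ per site. Otherwise, the cost is of order $\beta h$ per site. Thus each event is dominated by configurations in which the other half fits, and we find
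\[
  \PP(\mE^A_w)\approx\PP(\mE^B_w)\approx\PP(\mE^A_w\cap\mE^B_w)\approx p_w\leq\e^{-4L^2},
\]
up to powers of $L$. These events contribute about $\sum_wp_w^{2-\alpha}$ to $\exp((\alpha-1)I^{\mathrm M}_\alpha)$. For $\alpha>2$, a single term gives a volume law. For $\alpha=2$, the sum counts the messages, and the cascade can pay for moving far more than $L$ letters across the cut.

For the upper bounds we pass to a purification, as is done for tensor network states in \cite{SASC}. We control its Schmidt coefficients with the imaginary-time slicing and cluster expansion of \cite{Hastings,Kliesch,Molnar}. R\'enyi entanglement of purified Gibbs states is also studied in \cite{KAA,Kuwahara,Purified}, and we claim no priority for this step (Lemma~\ref{lem:schmidt}). We prove it in full because we need every positive order and a bound linear in the boundary.

The model and the two theorems are stated in Section~\ref{sec:model}. In Section~\ref{sec:main} we deduce the theorems from four lemmas, which concern the KMS state, the blocked configurations, the return amplitudes, and the purification. Sections~\ref{sec:kms}--\ref{sec:schmidt} prove these lemmas in turn.

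\section{Model and main results}\label{sec:model}

We use the $\ell^\infty$-distance on $\Z^2$. For $Y\subseteq\Z^2$, let $Y^+$ be the set of sites at distance at most one from $Y$, and write $x^+=\{x\}^+$. The algebra of observables on a finite set $Y$ is denoted by $\mA_Y$.

The single-site Hilbert space has an orthonormal basis made of one \emph{vacant} state and $540$ \emph{occupied} states. An occupied state at $x$ consists of
\begin{itemize}[nosep]
\item a bit saying whether $x$ is \emph{marked}, and an \emph{arrow} in $\{\leftarrow,\downarrow,\bullet\}$;
\item an \emph{input}, an \emph{output}, and a \emph{letter}, each equal to $\mathsf a$, $\mathsf b$, or blank;
\item a \emph{clock} $c_x\in\{0,\ldots,7\}$.
\end{itemize}
The letter is required to equal the input if $c_x\leq2$ and the output if $c_x\geq4$. Product basis vectors are called configurations. The \emph{pattern} of a configuration records its vacancies, marks, and arrows.

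A \emph{template} on a lattice square $S$ is a pattern on $S^+$ with the following properties. The occupied sites are those of $S$. The marked sites form the diagonal from the lower left to the upper right corner. The lower left corner carries $\bullet$, and every other site of $S$ carries $\leftarrow$ or $\downarrow$, pointing to a neighbor in $S$. All sites of the top row except its left end carry $\leftarrow$. Thus the arrows form a spanning tree of $S$, rooted at the lower left corner. In a configuration on $\Lambda$, a site $x$ is \emph{sound} if $x^+\subseteq\Lambda$ and the pattern on $x^+$ is the restriction of a template on some square containing $x$.

If the arrow at $x$ points to an occupied neighbor $y$, we call $y$ the parent of $x$ and $\{x,y\}$ a \emph{link}. The link is \emph{synchronized} if
\begin{equation}\label{eq:sync}
  c_x=c_y,\qquad\text{or}\qquad c_y\text{ is odd and }|c_x-c_y|=1.
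\end{equation}
There are two kinds of \emph{moves} at a site $x$.
\begin{enumerate}[label=(\roman*),nosep]
\item A \emph{tick} changes $c_x$ by $\pm1$ and changes nothing else. It is allowed if $x$ is sound, the result is again a configuration, and all links containing $x$ are synchronized both before and after the change.
\item A \emph{hop} exchanges the letters of $x$ and its right neighbor. It is allowed if both sites are occupied with clock $3$ and exactly one of the two letters is blank.
\end{enumerate}
Let $F_x\in\mA_{x^+}$ have entry one between configurations related by a move at $x$, and entry zero otherwise. Moves are reversible and at most three are possible at $x$, so $F_x=F_x^*$ and $\norm{F_x}\leq3$. Let $o_x$ project onto the occupied states at $x$, and $n_x$ onto the occupied states with $c_x\leq6$. For $h\geq0$ and finite $\Lambda$, set
\begin{equation}\label{eq:H}
  H_\Lambda=\sum_{x\in\Lambda}(64\,o_x+h\,n_x)-\sum_{x:\,x^+\subseteq\Lambda}F_x,
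  \qquad
  \gamma_\Lambda=\frac{\e^{-\beta H_\Lambda}}{\mZ_\Lambda},
  \qquad \mZ_\Lambda=\tr\e^{-\beta H_\Lambda}.
\end{equation}
This interaction is translation invariant and has finite range.

We note three properties of the model. First, moves preserve the pattern, the inputs, the outputs, and the set of synchronized links. Second,
\begin{equation}\label{eq:spread}
  |c_x-c_y|\leq2\quad\text{if $x$ and $y$ are joined by a path of synchronized links.}
\end{equation}
Indeed, no site has two parents, so $x$ and $y$ descend along synchronized links from a common site. On the way down, \eqref{eq:sync} lets the clock change only by one and only from an odd to an even value, hence at most once. Third, vacancies screen the interaction. The projection $v_Y$ onto the configurations that are vacant on $Y^+\setminus Y$ commutes with every term of \eqref{eq:H}. On its range, $F_x$ vanishes for $x\in Y^+\setminus Y$, while for $x\notin Y^+$ the support of $F_x$ misses $Y$. So on this range $Y$ decouples from its complement. Its Hamiltonian is the restriction $K_Y$ of $H_{Y^+}$, which we regard as an element of $\mA_Y$.

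For an integer $L$, define
\[
  Q=\{0,\ldots,2L-1\}^2,\quad N=|Q|=4L^2,\quad
  A=\{x\in Q^+:x_1<L\},\quad B=Q^+\setminus A.
\]

\begin{theorem}\label{thm:lower}
Let $\beta\geq1$ and $h\geq1000$. The model \eqref{eq:H} has a unique $\beta$-KMS state $\omega$, and its correlations decay exponentially. Let $L\geq24h$, and let $\rho$ be the restriction to $Q^+=A\cup B$ of $\omega$ or of any $\gamma_\Lambda$ with $\Lambda\supseteq Q^+$. Then, for $2\leq\alpha<\infty$,
\begin{equation}\label{eq:main}
  \widetilde I_\alpha\geq I^{\mathrm M}_\alpha
  \geq\frac{\alpha-2}{\alpha-1}\,L^2+\frac1{\alpha-1}\,\frac{L^{3/2}}{\sqrt{\log L}},
\end{equation}
and moreover $\widetilde I_\infty\geq L^2$ and $I^{\mathrm{opt}}_\infty\geq L^{3/2}/\sqrt{\log L}$. For $1<\alpha\leq2$,
\begin{equation}\label{eq:petz}
  \overline I_\alpha\geq\frac{10(2\alpha-3)\log h-400\beta}{\alpha-1}\,N,
  \qquad
  \widehat I_\alpha\geq\Bigl(10\log h-\frac{400\beta}{\alpha-1}\Bigr)N.
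\end{equation}
\end{theorem}

The choice $\Lambda=Q^+$ gives the Gibbs state of a box cut into two halves, which is the setting of \cite{SASC}. Rescaling the Hamiltonian moves the example to any positive temperature. Placing independent copies in parallel planes gives violations in every dimension $d\geq2$.

For the converse, consider $q$-dimensional spins on a finite set $\Lambda=A\sqcup B\subseteq\Z^d$, where $A$ and $B$ are now arbitrary. Let $\mathcal X$ be the family of nonempty subsets of $\Lambda$ of diameter at most $R$, and let $\partial\subseteq\mathcal X$ consist of those that meet both $A$ and $B$.

\begin{theorem}\label{thm:upper}
Let $H=\sum_{X\in\mathcal X}\Phi_X$, with $\Phi_X=\Phi_X^*$ supported in $X$ and $\norm{\Phi_X}\leq J$. For every $\beta>0$, the Gibbs state of $H$ satisfies
\[
  I\leq C(1+\beta J)\,|\partial|
\]
if $I$ is one of the following: $\widetilde I_\alpha$ or $I^{\mathrm M}_\alpha$ with $1<\alpha<2$; $\overline I_\alpha$ with $1<\alpha<3/2$; $I^{\mathrm{opt}}_\alpha$ with $1<\alpha<\infty$. The constant $C$ depends only on $d$, $q$, $R$, and $\alpha$.
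\end{theorem}

\section{Proof of Theorems \ref{thm:lower} and \ref{thm:upper}}\label{sec:main}

Each lemma is stated where it is needed and proved in a later section. We begin with Theorem~\ref{thm:lower} and keep its assumptions on $\beta$, $h$, $L$, and $\rho$. The first lemma covers its claims about the equilibrium state.

\begin{lemma}\label{lem:kms}
There is exactly one $\beta$-KMS state $\omega$, and $\gamma_\Lambda$ converges to it locally along growing boxes. If $O\in\mA_X$ and $O'$ is a local observable at distance greater than $n\geq1$ from $X$, then
\[
  |\omega(OO')-\omega(O)\omega(O')|\leq2|X|\,\norm O\,\norm{O'}\,(2/5)^n.
\]
\end{lemma}

KMS states of spin systems are faithful, so $\rho$ is invertible in all cases. Let $\PP(\eta)=\scal\eta{\rho\eta}$ be the distribution that it induces on configurations on $Q^+$.

The \emph{input word} of an occupied row segment is obtained by reading its inputs from left to right and omitting the blanks. Output words and letter words are defined in the same way. A configuration on $Q^+$ is \emph{valid} if its pattern is a template on $Q$, all its links are synchronized, and in each row of $Q$ the input word equals the output word. Let $\mV$ be the set of valid configurations.

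Set
\[
  m=\bigl\lfloor\sqrt{L/\log L}\bigr\rfloor,\qquad
  \mW=\bigl(\{\mathsf a,\mathsf b\}^m\bigr)^{2L}.
\]
A message $w\in\mW$ assigns a word $w_j$ of length $m$ to each row $j$ of $Q$. Let $x_A=(L-1,2L-1)$ and $x_B=(L,2L-1)$ be the two sites of the top row next to the cut. In every template on $Q$, the only child of $x_A$ is $x_B$. For $Z\in\{A,B\}$, let $\mE^Z_w$ be the event that
\begin{itemize}[nosep]
\item the pattern on $Z$ is the restriction of a template on $Q$;
\item all clocks in $Q\cap Z$ are at most $2$, and $c_{x_Z}=0$;
\item in each row $j$, the input and output words of $Q\cap Z$ satisfy
\begin{equation}\label{eq:words}
  \mathrm{in}^A_j=\mathrm{out}^A_j\,w_j\quad\text{if }Z=A,
  \qquad
  \mathrm{out}^B_j=w_j\,\mathrm{in}^B_j\quad\text{if }Z=B.
\end{equation}
\end{itemize}
The event $\mE^Z_w$ depends only on the configuration in $Z$, and different messages give disjoint events.

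Write $K=K_Q$. For configurations $\eta$ that are vacant on $Q^+\setminus Q$, define the return amplitude
\[
  G_t(\eta)=\scal\eta{\e^{-tK}\eta}.
\]
The next lemma expresses the probability of valid configurations through $G_\beta$. It also shows that the invalid configurations in our events pay the field energy on half of the square.

\begin{lemma}\label{lem:blocked}
Let $\kappa$ be the probability that all of $Q^+$ is vacant. Then $\kappa\geq\e^{-25\beta N}$, and $\rho$ commutes with $v_Q$ and equals $\kappa\,\e^{-\beta K}$ on its range. For $w\in\mW$ and $Z\in\{A,B\}$,
\begin{equation}\label{eq:blocked}
  \PP(\mE^Z_w\setminus\mV)\leq\kappa\,\e^{(25-h/2)\beta N}.
\end{equation}
\end{lemma}

For suitable valid configurations, the cascade replaces this cost by a power of $h$ per site.

\begin{lemma}\label{lem:return}
The following statements hold.
\begin{enumerate}[label=(\alph*),nosep]
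\item For each $w\in\mW$, there is an $\eta_w\in\mE^A_w\cap\mV$ with $G_t(\eta_w)\geq\e^{-(64t+160)N}h^{-10N}$ for all $t\geq1$.
\item If $\eta\in\mV$ has all clocks at most $2$, then $G_t(\eta)\leq(2/h)^{10N}$ for all $t\geq1$.
\item If $\eta,\xi\in\mV$ differ by one move, then $G_t(\xi)\leq(2hN)^2G_t(\eta)$ for all $t\geq0$.
\end{enumerate}
\end{lemma}

Put $p_w=\PP(\mE^A_w\cap\mV)$. There are at most $540^N$ valid configurations, and $540\cdot2^{10}\leq\e^{14}$. Hence the two lemmas give
\begin{equation}\label{eq:pw}
  \kappa\,\e^{-(64\beta+160)N}h^{-10N}\leq p_w\leq\e^{14N}h^{-10N}\leq\e^{-N}.
\end{equation}
Since $\beta(h/2-89)\geq160+10\log h$, the right-hand side of \eqref{eq:blocked} is at most $p_w$.

We next compare the two events on $\mV$. There we have $\mathrm{in}^A_j\mathrm{in}^B_j=\mathrm{out}^A_j\mathrm{out}^B_j$, so the two conditions in \eqref{eq:words} are equivalent. By \eqref{eq:spread}, one clock equal to $0$ forces all clocks to be at most $2$. By \eqref{eq:sync}, $c_{x_A}=0$ implies $c_{x_B}=0$. Thus $\mE^A_w\cap\mV\subseteq\mE^B_w$.

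Conversely, take a valid configuration in $\mE^B_w\setminus\mE^A_w$. By \eqref{eq:sync}, both $x_A$ and its parent have clock $1$. The only child of $x_A$ has clock $0$, so the tick that lowers $c_{x_A}$ to $0$ is allowed. This tick maps such configurations injectively into $\mE^A_w\cap\mV$. By Lemma~\ref{lem:return}(c), their total probability is at most $(2hN)^2p_w$. Using $2hN\leq L^3/3$, we arrive at
\begin{equation}\label{eq:correlated}
  \PP(\mE^A_w\cap\mE^B_w)\geq p_w,\qquad
  \PP(\mE^A_w)\leq2p_w,\qquad
  \PP(\mE^B_w)\leq\tfrac12L^6p_w.
\end{equation}

Now measure on each side which of the events $\mE^Z_w$ occurs, if any. In the classical R\'enyi divergence, keep only the outcomes with the same message on both sides. For $\alpha\geq2$, \eqref{eq:pw} and \eqref{eq:correlated} give
\[
  \e^{(\alpha-1)I^{\mathrm M}_\alpha}
  \geq\sum_{w\in\mW}\frac{p_w^\alpha}{(L^6p_w^2)^{\alpha-1}}
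  \geq L^{-6(\alpha-1)}\,|\mW|\,\e^{(\alpha-2)N}.
\]
Equivalently,
\[
  I^{\mathrm M}_\alpha\geq\frac{\alpha-2}{\alpha-1}\,(N-6\log L)
  +\frac1{\alpha-1}\,(2Lm\log2-6\log L).
\]
As $L\geq24000$, the first bracket is at least $L^2$ and the second is at least $L^{3/2}/\sqrt{\log L}$. This proves \eqref{eq:main}, and the bound on $\widetilde I_\infty$ follows as $\alpha\to\infty$. If $\rho\leq\lambda\,\rho_A\otimes\sigma_B$ for a state $\sigma_B$, then \eqref{eq:correlated} shows that $\sigma_B$ gives probability at least $1/(2\lambda)$ to each $\mE^B_w$. These events are disjoint, so $\lambda\geq|\mW|/2$. This proves the bound on $I^{\mathrm{opt}}_\infty$.

For \eqref{eq:petz}, fix $w$ and write $\eta=\eta_w$, $\sigma=\rho_A\otimes\rho_B$, and $\langle O\rangle=\scal\eta{O\eta}$. Lemma~\ref{lem:blocked} gives $\langle\rho^s\rangle=\kappa^sG_{s\beta}(\eta)$. Together with Lemma~\ref{lem:return}(a), \eqref{eq:pw}, and \eqref{eq:correlated}, this yields, for $1\leq s\leq2$,
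\begin{equation}\label{eq:entries}
  \langle\rho^s\rangle\geq\e^{-338\beta N}h^{-10N},\quad
  \langle\rho\rangle\leq\e^{14N}h^{-10N},\quad
  \langle\sigma\rangle\leq L^6p_w^2\leq\e^{29N}h^{-20N}.
\end{equation}
The Cauchy--Schwarz inequality gives $\sigma^{-1}\geq|\eta\rangle\langle\eta|/\langle\sigma\rangle$. Since $x\mapsto x^{\alpha-1}$ is operator monotone for $1<\alpha\leq2$, we obtain
\begin{align*}
  \tr\bigl[\rho^\alpha\sigma^{1-\alpha}\bigr]
    &\geq\langle\rho^\alpha\rangle\,\langle\sigma\rangle^{1-\alpha},\\
  \tr\bigl[\sigma(\sigma^{-1/2}\rho\,\sigma^{-1/2})^\alpha\bigr]
    =\tr\bigl[\rho\,(\rho^{1/2}\sigma^{-1}\rho^{1/2})^{\alpha-1}\bigr]
    &\geq\langle\rho^2\rangle\,\langle\rho\rangle^{\alpha-2}\,\langle\sigma\rangle^{1-\alpha}.
\end{align*}
By \eqref{eq:entries}, the right-hand sides are at least $\e^{-367\beta N}h^{10(2\alpha-3)N}$ and $\e^{-367\beta N}h^{10(\alpha-1)N}$, respectively. This completes the proof of Theorem~\ref{thm:lower}.

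\medskip
We turn to Theorem~\ref{thm:upper} and let $\rho$ be the Gibbs state considered there. With the Hilbert--Schmidt inner product, $\rho^{1/2}$ is a unit vector in $\mA_A\otimes\mA_B$. Let $\psi$ be the corresponding pure state, and let $\lambda_i>0$ be its squared Schmidt coefficients.

\begin{lemma}\label{lem:schmidt}
For $0<r<1$, there is a constant $C$, depending only on $d$, $q$, $R$, and $r$, such that $\Sigma_r:=\sum_i\lambda_i^r\leq\exp\bigl(C(1+\beta J)|\partial|\bigr)$.
\end{lemma}

The state $\rho$ is obtained from $\psi$ by a partial trace on each side, so it suffices to bound the mutual informations of $\psi$. In the Schmidt basis we find
\[
  \widetilde I_\alpha(\psi)=\frac\alpha{\alpha-1}\log\Sigma_{(2-\alpha)/\alpha},
  \qquad
  \overline I_\alpha(\psi)=\frac1{\alpha-1}\log\Sigma_{3-2\alpha}.
\]
For the optimized version, set $r=1/(2\alpha-1)$ and choose $\sigma_B$ diagonal in the Schmidt basis with eigenvalues $\lambda_i^r/\Sigma_r$. Then
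\[
  I^{\mathrm{opt}}_\alpha(\psi)
  \leq\frac\alpha{\alpha-1}\log\sum_i\lambda_i
     \bigl(\lambda_i^{1+r}/\Sigma_r\bigr)^{\frac{1-\alpha}\alpha}
  =\frac{2\alpha-1}{\alpha-1}\log\Sigma_r.
\]
In the stated ranges of $\alpha$, all three subscripts of $\Sigma$ lie in $(0,1)$. Theorem~\ref{thm:upper} therefore follows from Lemma~\ref{lem:schmidt}.

\section{Proof of Lemma \ref{lem:kms}}\label{sec:kms}

Occupied sites are rare in every KMS state, and vacancies screen. This allows a disagreement percolation argument with two independent copies, in the manner of \cite{vdB}.

\paragraph*{1. Occupied sites are rare.}
Let $\varphi$ be a $\beta$-KMS state. For every local $T$, the Roepstorff--Araki--Sewell inequality \cite[Theorem~5.3.15]{BR} states that
\[
  \varphi(T^*T)\log\frac{\varphi(T^*T)}{\varphi(TT^*)}\leq\beta\,\varphi\bigl(T^*[H_\Lambda,T]\bigr)
\]
for all sufficiently large $\Lambda$. Fix a finite set $S$. For each of the $540^{|S|}$ fully occupied configurations $\xi$ on $S$, let $T_\xi=|\mathrm{vac}\rangle\langle\xi|$, where $\mathrm{vac}$ is the vacant configuration on $S$. Then $\sum_\xi T_\xi^*T_\xi=o_S:=\prod_{x\in S}o_x$.

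Let $U$ be the sum of the on-site terms in $S$, and let $W$ be the sum of the at most $9|S|$ operators $F_x$ with $x^+\cap S\neq\varnothing$. Both commute with $o_S$. We also have $UT_\xi=0$ and $\norm W\leq27|S|$. Hence
\[
  \sum_\xi T_\xi^*[H_\Lambda,T_\xi]
  =-o_SU+o_SW-\sum_\xi T_\xi^*WT_\xi\leq(-64+27+27)\,|S|\,o_S.
\]
Summing over $\xi$, and using the log-sum inequality and $\varphi(T_\xi T_\xi^*)\leq1$, we get
\begin{equation}\label{eq:rare}
  \varphi(o_S)\leq\bigl(540\,\e^{-10\beta}\bigr)^{|S|}\leq40^{-|S|}.
\end{equation}

\paragraph*{2. Factorization behind vacancies.}
Let $Y$ be finite, and let $O'$ be a local observable supported outside $Y^+$. By screening, the dynamics acts on $\mA_Yv_Y$ through the matrix $K_Y$. The KMS condition therefore shows that the functional $f(O)=\varphi(Ov_YO')$ on $\mA_Y$ satisfies
\[
  f(O_1O_2)=f\bigl(O_2\,\e^{-\beta K_Y}O_1\e^{\beta K_Y}\bigr).
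\]
So $O\mapsto f(O\e^{\beta K_Y})$ is tracial, and $f$ is a multiple of the Gibbs state $g_Y$ of $K_Y$:
\begin{equation}\label{eq:factor}
  \varphi(Ov_YO')=g_Y(O)\,\varphi(v_YO'),\qquad O\in\mA_Y.
\end{equation}

\paragraph*{3. Comparison of two copies.}
Let $\varphi$ and $\varphi'$ be $\beta$-KMS states, and set $\Psi=\varphi\otimes\varphi'$. Call a site open if it is occupied in at least one copy. By \eqref{eq:rare}, any $n$ given sites are all open with probability at most $20^{-n}$.

Let $\mathcal C$ consist of $X$ and all sites that can be reached from $X$ by steps of length one onto open sites. If $\mathcal C$ reaches distance $n$ from $X$, there is a self-avoiding path of $n$ open sites starting next to $X$. This has probability at most $|X|(8/20)^n$.

Otherwise, $\mathcal C$ is one of finitely many sets $Y$ within distance $n-1$ of $X$. The projection $E_Y$ onto the event $\mathcal C=Y$ is the product of $v_Y\otimes v_Y$ and the projection onto the event that $Y\setminus X$ is open. Let $O^-=O\otimes1-1\otimes O$, and let $O''$ be a local observable of the doubled system at distance greater than $n$ from $X$. By \eqref{eq:factor}, the part of $E_YO^-O''$ on $Y$ is evaluated in $g_Y\otimes g_Y$. This part changes sign when the copies are exchanged, so $\Psi(E_YO^-O'')=0$. The projections $E_Y$ are mutually orthogonal and commute with $O^-O''$. Therefore
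\[
  |\Psi(O^-O'')|\leq2\norm O\,\norm{O''}\,|X|\,(2/5)^n.
\]
Taking $O''=1$ and $n\to\infty$ gives $\varphi=\varphi'$. Taking $O''=O'\otimes1$ gives the decay of correlations. Finally, limit points of the states $\gamma_\Lambda$ exist by compactness and are KMS states \cite[Proposition~6.2.15]{BR}. This gives existence of $\omega$ and, by uniqueness, convergence.

\section{Proof of Lemma \ref{lem:blocked}}\label{sec:blocked}

All assertions of the lemma are preserved under limits of $\rho$. By Lemma~\ref{lem:kms}, we may therefore assume that $\rho$ is the restriction of $\gamma_\Lambda$ for a finite $\Lambda\supseteq Q^+$.

\paragraph*{1. A tree of sound sites is a square.}
Let $T\subseteq\Lambda$ be a connected component of the graph formed by the occupied sites and the links, and suppose that all its sites are sound. We claim that $T$ is a square and that the pattern on $T^+$ is a template. The following facts about a sound site $z$ can be read off from the definition of a template.
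\begin{enumerate}[label=(S\arabic*),nosep]
\item If one of the four nearest neighbors of $z$ is vacant, so is the whole side of $z^+$ containing it.
\item If $z$ carries $\bullet$, it is marked and its west and south neighbors are vacant. Otherwise, $z$ has a parent.
\item If the south neighbor is vacant and the east neighbor is occupied, the latter carries $\leftarrow$. If the west neighbor is vacant and the north neighbor is occupied, the latter carries $\downarrow$.
\item If the east and north neighbors are occupied, the northeast neighbor is occupied and carries $\leftarrow$ or $\downarrow$.
\item If $z$ is marked, then either its northeast neighbor is marked or its north and east neighbors are both vacant. The same holds with the directions reversed.
\item If the north neighbor is vacant and the west neighbor is occupied, then $z$ carries $\leftarrow$.
\end{enumerate}

Since $\Lambda$ is finite, following the arrows within $T$ leads to a site carrying $\bullet$. Use it as the origin. Let $k$ and $l$ be the lengths of the maximal occupied segments that start there and run east and north. By (S1)--(S3) and induction, both segments lie in $T$, and the sites south of the first and west of the second are vacant. By (S4) and induction on $x_1+x_2$, the rectangle $\{0,\ldots,k-1\}\times\{0,\ldots,l-1\}$ lies in $T$, and each of its sites other than the origin points into it.

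The sites $(k,0)$ and $(0,l)$ are vacant. Applying (S1) along the four sides shows that the whole layer around the rectangle is vacant, so the rectangle equals $T$. By (S5), the marks run diagonally from the origin to the upper right corner, and every marked site lies on this diagonal. In particular, $k=l$. Together with (S6), this proves the claim.

\paragraph*{2. Invalid configurations are blocked.}
Take a configuration on $\Lambda$ whose restriction to $Q^+$ lies in $\mE^Z_w\setminus\mV$, and let $x\in Q\cap Z$. We show that no sequence of moves brings $c_x$ to $7$. Let $T$ be the set of sites joined to $x$ by paths of synchronized links. Moves do not change $T$.

Suppose first that some $z\in T$ is not sound or belongs to an unsynchronized link. Then $c_z$ never changes. Initially $c_x\leq2$, so $c_z\leq4$ by \eqref{eq:spread}. A second use of \eqref{eq:spread} gives $c_x\leq6$ after any sequence of moves.

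Otherwise Part~1 applies, and $T$ is a square carrying a template. It contains the connected occupied set $Q\cap Z$, which is bordered by vacancies on its three sides away from the cut. Hence $T=Q$, and all links in $Q$ are synchronized. Since the configuration is not valid, some row of $Q$ has different input and output words. We have $c_{x_Z}=0$, so initially all clocks in $Q$ are at most $2$ and the letter word of this row is its input word. Moves preserve the letter word. If $c_x$ reached $7$, all clocks in $Q$ would be at least $5$, and the letter word would equal the output word. This is a contradiction.

\paragraph*{3. Comparison of traces.}
By screening, $H_\Lambda$ commutes with $v_Q$, and on its range it is the sum of $K$ and an operator on $\Lambda\setminus Q^+$. So $\rho$ commutes with $v_Q$ and is a multiple of $\e^{-\beta K}$ on its range. The multiple is $\kappa$, because $K$ annihilates the vacant configuration.

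Let $H'=H_{\Lambda\setminus Q^+}$ and $\mZ'=\mZ_{\Lambda\setminus Q^+}$, and write
\[
  H_\Lambda=H'+\sum_{x\in Q^+}(64\,o_x+h\,n_x)-W.
\]
Here $W$ is a sum of at most $(2L+4)^2\leq2N$ operators $F_x$, so $\norm W\leq6N$. On the invariant subspace where $Q^+$ is vacant, we have $H_\Lambda\leq H'+6N$. Hence $\kappa\mZ_\Lambda\geq\e^{-6\beta N}\mZ'$. Set
\[
  \widetilde H=H_\Lambda-h\sum_{x\in Q\cap Z}n_x.
\]
Then $H_\Lambda\geq\widetilde H\geq H'-6N$. Using $|Q^+|\leq2N$ and $541^2\leq\e^{13}$, we get
\begin{equation}\label{eq:traces}
  \mZ_\Lambda\leq\tr\e^{-\beta\widetilde H}
  \leq541^{2N}\e^{6\beta N}\mZ'\leq\e^{25\beta N}\kappa\,\mZ_\Lambda.
\end{equation}
In particular, $\kappa\geq\e^{-25\beta N}$.

Let $\mathcal R$ be the span of all configurations that can be reached by moves from those considered in Part~2. It is invariant under $H_\Lambda$ and $\widetilde H$. By Part~2, $n_x=1$ on $\mathcal R$ for all $N/2$ sites of $Q\cap Z$. Therefore
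\[
  \mZ_\Lambda\,\PP(\mE^Z_w\setminus\mV)
  \leq\tr_{\mathcal R}\e^{-\beta H_\Lambda}
  =\e^{-\beta hN/2}\tr_{\mathcal R}\e^{-\beta\widetilde H}
  \leq\e^{-\beta hN/2}\tr\e^{-\beta\widetilde H}.
\]
Inserting \eqref{eq:traces} proves \eqref{eq:blocked}.

\section{Proof of Lemma \ref{lem:return}}\label{sec:return}

We follow the positivity method of \cite[Section~6]{Wesle}. In our model the dyadic subdivision is stored in the arrows, and we count the resulting cascades with the hook formula, as in \cite{Bouch}. The matrix
\[
  M=(64+h)N-K
\]
is symmetric and has nonnegative entries. Its entry between configurations related by a move is one, and $\norm M\leq(67+h)N\leq2hN$. Consequently, $\e^{-sK}=\e^{-s(64+h)N}\e^{sM}$ has nonnegative entries for $s\geq0$.

\paragraph*{1. A dyadic spanning tree.}
Let $\nu(j)$ be the exponent of the largest power of two dividing $j$, with $\nu(0)=\infty$. Give $x\in Q\setminus\{0\}$ the arrow $\leftarrow$ if $\nu(x_2)\geq\nu(x_1)$, and $\downarrow$ otherwise. Call $\max\{\nu(x_1),\nu(x_2)\}$ the level of $x$. Following an arrow preserves a coordinate at which this maximum is attained, so it cannot decrease the level.

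The descendants of a site of finite level $k$ thus have no coordinate divisible by $2^{k+1}$. Together with that site they form a connected set, which therefore has at most $4^{k+1}$ elements. At most $2^{1-k}N$ sites have level $k$.

To obtain a template, reset the arrows of the top row, except at its left end, to $\leftarrow$. Let $\Gamma$ be the path of $4L-1$ sites formed by the left column and the top row. Sites outside $\Gamma$ can only lose descendants through this change. Let $t_x$ be the size of the subtree rooted at $x$. For the at most $6L$ sites in $\Gamma$ or in the bottom row, we use $t_x\leq N$. This gives
\[
  \sum_{x\in Q}\log t_x
  \leq N\sum_{k\geq0}2^{1-k}(k+1)\log4+6L\log N\leq13N.
\]
By the hook formula for rooted trees \cite[Section~5.1.4, Exercise~20]{Knuth}, the number of orderings of $Q$ in which every parent precedes its children is
\begin{equation}\label{eq:hook}
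  \frac{N!}{\prod_xt_x}\geq N!\,\e^{-13N}.
\end{equation}

\paragraph*{2. The cascade.}
Let $\eta_w$ have the template just constructed. In row $j$, write $w_j$ on the inputs of the $m$ sites immediately left of the cut and on the outputs of the $m$ sites immediately right of it. All other inputs and outputs are blank. Set the clocks to $0$ at $x_A$ and the $L$ sites to its right, to $1$ on the rest of $\Gamma$, and to $2$ elsewhere. The path $\Gamma$ contains the parent of each of its sites, and sites of the top row have no children outside it. So all links are synchronized, and $\eta_w\in\mE^A_w\cap\mV$.

Suppose that all clocks have the same value $c$. If $c$ is even, \eqref{eq:sync} permits raising them to $c+1$ in any order in which parents precede their children. If $c$ is odd, it permits the reverse of any such order. We call this a wave. Starting from $\eta_w$, perform the following moves.
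\begin{enumerate}[label=(\roman*),nosep]
\item Raise the $L+1$ clocks with value $0$ to $1$, from left to right. Then raise the clocks on $\Gamma$ to $2$, from the far end to the root. This takes $5L$ ticks, after which all clocks equal $2$.
\item Apply one wave, after which all clocks equal $3$.
\item In each row, move the $m$ nonblank letters $m$ sites to the right, beginning with the rightmost. This takes $2Lm^2$ hops, after which every letter equals the output at its site.
\item Apply four more waves.
\end{enumerate}
The final configuration $\zeta$ has all clocks equal to $7$, so $\scal\zeta{K\zeta}=64N$. The number of moves is $n=5N+r$, where
\[
  r=5L+2Lm^2\leq3L^2/\log L\leq N.
\]
Applying \eqref{eq:hook} to each of the five waves gives $\scal\zeta{M^n\eta_w}\geq(N!)^5\e^{-65N}$.

\paragraph*{3. The lower bound.}
Set $s=1/h$. We keep only the $n$th term of the exponential series and use $n!\leq(5N)!\,(6N)^r\leq5^{5N}(N!)^5(6N)^r$. This gives
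\[
  \scal\zeta{\e^{-sK}\eta_w}
  \geq\e^{-s(64+h)N}\frac{s^n}{n!}\scal\zeta{M^n\eta_w}
  \geq\e^{-64sN-66N}\,5^{-5N}\,h^{-5N}\,(6hN)^{-r}.
\]
Positivity of the entries and Jensen's inequality now yield
\begin{align*}
  G_t(\eta_w)
  &\geq\scal\zeta{\e^{-sK}\eta_w}^2\,\scal\zeta{\e^{-(t-2s)K}\zeta}\\
  &\geq\e^{-64tN-132N}\,5^{-10N}\,h^{-10N}\,(6hN)^{-2r}.
\end{align*}
Since $6hN\leq L^3$, we have $(6hN)^{2r}\leq\e^{18L^2}\leq\e^{5N}$. As $132+10\log5+5\leq160$, part~(a) follows.

\paragraph*{4. The upper bound.}
For a configuration $\xi$ on $Q$, let $\Delta(\xi)$ be the sum of $7-c_x$ over its occupied sites. Let $k(\xi)$ be the number of occupied sites with $c_x\leq6$, so that $\Delta\leq7k$. For $0\leq s\leq t/2$, define a vector $f_s$ by
\[
  f_s(\xi)=\theta_s^{\Delta(\xi)},\qquad\theta_s=(2/h)^{2s/t}\in[2/h,1].
\]
An upward tick multiplies $f_s$ by at most $h/2$, and at most $k(\xi)$ such ticks are possible. The remaining moves, at most two per occupied site, do not increase $f_s$ and are outweighed by the term $64\,o_x$. Hence, entrywise,
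\[
  Kf_s\geq\tfrac h2\,k\,f_s,
  \qquad
  \partial_sf_s=-\tfrac2t\log(h/2)\,\Delta f_s\geq-14\log(h/2)\,k\,f_s.
\]
Since $h/2\geq14\log(h/2)$, we get $(\partial_s+K)f_s\geq0$. Thus $\e^{-(t/2-s)K}f_s$ is entrywise nondecreasing in $s$, and $\e^{-tK/2}f_0\leq f_{t/2}$. All entries of $f_0$ equal one, so
\[
  G_t(\eta)=\sum_\xi\scal\eta{\e^{-tK/2}\xi}^2
  \leq\bigl[(\e^{-tK/2}f_0)(\eta)\bigr]^2\leq(2/h)^{2\Delta(\eta)}.
\]
The configurations in part~(b) have $\Delta(\eta)\geq5N$, which proves that part.

\paragraph*{5. The cost of one move.}
This step is the comparison of \cite[Section~6, Part~2]{Wesle}. If $\xi$ and $\eta$ differ by one move, then $M\eta\geq\xi$ entrywise. The matrix $\e^{-tK/2}$ preserves this inequality and commutes with $M$. Therefore
\[
  G_t(\xi)=\norm{\e^{-tK/2}\xi}^2\leq\norm{M\e^{-tK/2}\eta}^2\leq(2hN)^2G_t(\eta),
\]
which is part~(c).

\section{Proof of Lemma \ref{lem:schmidt}}\label{sec:schmidt}

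Since $\Sigma_r$ is nonincreasing in $r$, we may assume that $p:=2r\leq1$. We expand a short imaginary-time step into product operators and then combine many such steps with H\"older's inequality.

\paragraph*{1. Expansion of a short step.}
Each member of $\mathcal X$ has at most $k$ sites and intersects at most $g$ members, where $k,g\geq1$ depend only on $d$ and $R$. For $\mathcal G\subseteq\mathcal X$ and $\tau>0$, set
\[
  H(\mathcal G)=\sum_{X\in\mathcal G}\Phi_X,\qquad
  E(\mathcal G)=\e^{-\tau H(\mathcal G)}\,\e^{\tau H(\mathcal G\setminus\partial)},
\]
and
\[
  W(\mathcal G)=\sum_{\mathcal G'\subseteq\mathcal G}(-1)^{|\mathcal G\setminus\mathcal G'|}E(\mathcal G').
\]
By inclusion--exclusion, $E(\mathcal X)=\sum_{\mathcal G}W(\mathcal G)$. Moreover, $W(\mathcal G)$ is the sum of those monomials in the power series of $E(\mathcal G)$ in which every $X\in\mathcal G$ occurs. Bounding each factor $\Phi_X$ by $J$ gives
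\[
  \norm{W(\mathcal G)}\leq(\e^{2\tau J}-1)^{|\mathcal G|}.
\]
Decompose $\mathcal G$ into connected components, where two sets are adjacent if they intersect. Both $E$ and $W$ factor over these components. If a nonempty family $\mathcal G$ is disjoint from $\partial$, then $E$ equals the identity on all its subfamilies, and $W(\mathcal G)=0$. So a family contributes only if each of its components contains a member of $\partial$.

\paragraph*{2. Summability of the product decomposition.}
The operator $W(\mathcal G)$ acts on at most $k|\mathcal G|$ sites. Expand it in the matrix units of those among them that lie in $A$. This writes it as a sum of at most $q^{2k|\mathcal G|}$ products $U\otimes V\in\mA_A\otimes\mA_B$, each of norm at most $\norm{W(\mathcal G)}$. Collecting these products gives a finite decomposition $E(\mathcal X)=\sum_jU_j\otimes V_j$.

Choose $\tau_0>0$, depending only on $d$, $q$, $R$, and $p$, such that
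\[
  \varepsilon:=q^{2k}(\e^{2\tau_0}-1)^p\leq\frac1{2g^2}.
\]
At most $g^{2n}$ connected families of size $n$ contain a given member, since each is covered by a walk of $2(n-1)$ steps from that member. For $\tau J\leq\tau_0$, we conclude that
\begin{equation}\label{eq:psum}
  \sum_j\bigl(\norm{U_j}\norm{V_j}\bigr)^p
  \leq\prod_{\substack{\mathcal G\text{ connected}\\\mathcal G\cap\partial\neq\varnothing}}
     \bigl(1+\varepsilon^{|\mathcal G|}\bigr)
  \leq\exp\Bigl(|\partial|\sum_{n\geq1}(g^2\varepsilon)^n\Bigr)\leq\e^{|\partial|}.
\end{equation}

\paragraph*{3. Combination of the steps.}
Let $\ell=1+\lfloor\beta J/(2\tau_0)\rfloor$ and $\tau=\beta/(2\ell)$. Let $H_A$ and $H_B$ be the sums of the terms inside $A$ and $B$. Denote the partition functions of $H$, $H_A$, and $H_B$ by $\mZ$, $\mZ_A$, and $\mZ_B$. Since $\e^{-\tau H}=E(\mathcal X)(\e^{-\tau H_A}\otimes\e^{-\tau H_B})$, we have
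\[
  \rho^{1/2}=\mZ^{-1/2}\sum_{j_1,\ldots,j_\ell}
  \Bigl(\prod_{i=1}^\ell U_{j_i}\e^{-\tau H_A}\Bigr)\otimes
  \Bigl(\prod_{i=1}^\ell V_{j_i}\e^{-\tau H_B}\Bigr).
\]
H\"older's inequality for Schatten norms gives
\[
  \Bigl\lVert\prod_{i=1}^\ell U_{j_i}\e^{-\tau H_A}\Bigr\rVert_2
  \leq\norm{\e^{-\tau H_A}}_{2\ell}^\ell\prod_{i=1}^\ell\norm{U_{j_i}}
  =\mZ_A^{1/2}\prod_{i=1}^\ell\norm{U_{j_i}},
\]
and likewise on $B$.

The numbers $\lambda_i^{1/2}$ are the nonzero singular values of the coefficient matrix of the vector $\rho^{1/2}$, and each product vector contributes a matrix of rank at most one. For $0<p\leq1$, the sum of the $p$th powers of the singular values is subadditive \cite{McCarthy}. Using \eqref{eq:psum} and $\mZ\geq\e^{-\beta J|\partial|}\mZ_A\mZ_B$, we obtain
\[
  \Sigma_r\leq\Bigl(\frac{\mZ_A\mZ_B}{\mZ}\Bigr)^{p/2}
  \Bigl(\sum_j\bigl(\norm{U_j}\norm{V_j}\bigr)^p\Bigr)^\ell
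  \leq\exp\bigl((\beta J+\ell)\,|\partial|\bigr).
\]
Since $\ell\leq1+\beta J/(2\tau_0)$, this proves the lemma.

\paragraph*{AI declaration}
The proofs and the text of this paper were produced by a large language model.

\end{document}
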